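\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Aff}[1]{\mathrm{A}_{#1}^{\mathrm{aff}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\title[Harnack's inequality for matrix weights]{Harnack's inequality for matrix A${}_p$ weights and nowhere continuous solutions of degenerate elliptic systems}
\author{Claude}
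\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 35J70, 35B65; Secondary 35J47, 42B37}
\keywords{Matrix A${}_p$ weights, Harnack inequality, Poincar\'e inequalities, degenerate elliptic PDE}

\begin{abstract}
We prove Harnack's inequality and H\"older continuity for equations of $p$-Laplace type governed by a matrix weight that satisfies the A${}_p$ condition on all ellipsoids. No bound on the ratio of the eigenvalues is assumed, and the estimates hold uniformly on ellipsoids that the weight itself determines. For weights that are A${}_p$ on a given cover by ellipsoids we characterize Harnack's inequality on that cover; this contains the theorem of Fabes, Kenig, and Serapioni. The usual matrix condition on cubes does not give continuity in any dimension $d\ge2$. Finally, we answer a question of Isralowitz and Moen by constructing a matrix A${}_2$ weight $W$ in the plane and a weak solution of the system $\dv(WDu)=0$ that is unbounded on every open set.
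\end{abstract}

\maketitle

\section{Introduction}

The Harnack inequality
$$\sup_B u\le C\inf_B u$$
was proved by Moser \cite{Mo1} for nonnegative weak solutions of $\dv(A\nabla u)=0$ in a doubled ball $2B\subset\R^d$, when $A$ is measurable, bounded, and uniformly elliptic. It implies the H\"older continuity theorem of De Giorgi and Nash. Fabes, Kenig, and Serapioni \cite{FKS} showed that both results persist if
$$A(x)\xi\cdot\xi\approx w(x)|\xi|^2$$
for a scalar weight $w\in\mathrm{A}_2$. Their coefficients may vanish or blow up, but must do so at the same rate in every direction.

We ask what remains of their theorem when $w$ is replaced by a matrix weight. Throughout, $d\ge2$ and $1<p<\infty$. A matrix weight is a measurable function $W$ on $\R^d$ with real positive definite values such that $\|W\|$ and $\|W^{-1}\|^{p'/p}$ are locally integrable. It can enter in two ways. A $d\times d$ weight can act on the gradient, which leads to the equation
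\begin{equation}\label{eq}
\dv\A(x,\nabla u)=0,
\end{equation}
where $\A$ is a Carath\'eodory function and, for all $\xi,\eta\in\R^d$,
\begin{equation}\label{ell}
\A(x,\xi)\cdot\xi\ge|W^{\frac1p}\xi|^p,\qquad |\A(x,\xi)\cdot\eta|\le\Lambda|W^{\frac1p}\xi|^{p-1}|W^{\frac1p}\eta|.
\end{equation}
The \emph{model equation} has $\A(x,\xi)=|W^{1/p}\xi|^{p-2}W^{2/p}\xi$; for $p=2$ it is $\dv(W\nabla u)=0$. Alternatively, an $n\times n$ weight can act on the components of a map $u$ with values in $\R^n$, the simplest case being the system
\begin{equation}\label{sys}
\dv(WDu)=\sum_{j=1}^d\partial_j(W\partial_ju)=0.
\end{equation}
The regularity of \eqref{eq} for matrix Muckenhoupt weights was studied by Cruz-Uribe, Moen, and Rodney \cite{CMR}, and that of \eqref{sys} by Isralowitz and Moen \cite{IM}.

For a bounded set $K$ of positive measure, let
$$[W]_{p,K}=\fint_K\left(\fint_K\|W^{\frac1p}(x)W^{-\frac1p}(y)\|^{p'}\,dy\right)^{\frac p{p'}}dx.$$
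The class A${}_p$ of Nazarov, Treil, and Volberg \cite{NT,TV,V}, in the form given by Roudenko \cite{R}, consists of the weights for which this is bounded over all cubes. Equation \eqref{eq} has no preferred system of coordinates, so it is natural to introduce the class $\Aff p$ of weights with
$$[W]_{\Aff p}=\sup\{[W]_{p,E}: E\text{ an ellipsoid}\}<\infty.$$
Equivalently, the A${}_p$ characteristic stays bounded under all linear changes of variables. For a scalar weight this means that the one dimensional A${}_p$ condition holds uniformly on lines (Lemma \ref{lines}).

The weighted inequalities of \cite{IM} are by now well understood, and Yang, Yuan, and Zhang \cite{YYZ} have found the sharp bounds for fractional integrals and the Sobolev inequality. Much less is known about continuity. Chanillo and Wheeden \cite{CW}, followed by \cite{CMN,CMR}, proved Harnack inequalities on balls under a balance condition between the largest and smallest eigenvalues. Their constants depend on the ratio of the averages of these eigenvalues, and they give continuity almost everywhere. The Harnack inequalities of Trudinger \cite{T} and Bella and Sch\"affner \cite{BS}, and their recent coarse-grained versions \cite{AADKM,AAKT}, also have constants that depend on the ball. Requiring coarse-grained ellipticity uniformly on all cubes forces the ratio of the eigenvalues to be bounded, as Nystr\"om \cite{Ny} observes. Continuity everywhere with an unbounded ratio is known when a suitable geometry is supplied with the equation, as in \cite{FL,FS,MRW} or for the linearized Monge--Amp\`ere equation \cite{CG,Ma}.

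Our main theorem assumes only a Muckenhoupt condition. Write an ellipsoid as $E=x_E+T_E\B$, where $\B$ is the open unit ball and $T_E$ is positive definite, and let $\lambda E=x_E+\lambda T_E\B$.

\begin{theorem}\label{main}
Let $W\in\Aff p$ be a $d\times d$ weight. For every $x_0\in\R^d$ and $v>0$ there is an ellipsoid $E$ with center $x_0$ and volume $v$, depending only on $W$ and $p$, with the following properties. If $\A$ satisfies \eqref{ell} and $u$ is a weak solution of \eqref{eq} in $2E$, then $u$ is locally bounded,
\begin{equation}\label{harnack}
\sup_Eu\le C\inf_Eu\qquad\text{if }u\ge0\text{ in }2E,
\end{equation}
and
\begin{equation}\label{holder}
|u(x)-u(y)|\le C\,|T_E^{-1}(x-y)|^{\alpha}\osc_{2E}u,\qquad x,y\in E.
\end{equation}
The constants $C$ and $\alpha>0$ depend only on $d$, $p$, $\Lambda$, and $[W]_{\Aff p}$. The ellipsoids shrink to $x_0$ as $v\to0$ and exhaust $\R^d$ as $v\to\infty$. In particular, every weak solution in an open set is locally H\"older continuous, and every nonnegative weak solution in $\R^d$ is constant.
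\end{theorem}

To describe the ellipsoids, let
$$\rho_K(\xi)=\left(\fint_K|W^{\frac1p}(x)\xi|^p\,dx\right)^{\frac1p}.$$
We call $E$ \emph{$\kappa$-adapted} to $W$ if, for some $c_E>0$,
\begin{equation}\label{adapted}
c_E|T_E\xi|\le\rho_E(\xi)\le\kappa c_E|T_E\xi|,\qquad\xi\in\R^d.
\end{equation}
Thus linear functions with the same oscillation on $E$ have comparable energy on $E$. Following Dahmen, Dekel, and Petrushev \cite{DDP}, with a minor change in the definition, we call a family $\E$ of ellipsoids an \emph{ellipsoid cover} if
\begin{itemize}
\item[(E1)] for every $x\in\R^d$ and $v>0$ some member of $\E$ has center $x$ and volume $v$;
\item[(E2)] there are $C_0\ge1$ and $0<\theta<1$ such that $\|T_E^{-1}T_F\|\le C_0(|F|/|E|)^\theta$ whenever $E,F\in\E$ intersect and $|F|\le|E|$.
\end{itemize}
Theorem \ref{main} is the combination of the next two results. The first says that the weight generates its own geometry.

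\begin{theorem}\label{geom}
If $W\in\Aff p$ is a $d\times d$ weight, then for some $\kappa$ the $\kappa$-adapted ellipsoids form an ellipsoid cover. The numbers $\kappa$, $C_0$, $\theta$ depend only on $d$, $p$, and $[W]_{\Aff p}$.
\end{theorem}

\begin{theorem}\label{char}
Let $\E$ be an ellipsoid cover, and let $W$ be a $d\times d$ weight with $[W]_\E=\sup_{E\in\E}[W]_{p,E}<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] For some $\kappa$, every $E\in\E$ is $\kappa$-adapted to $W$.
\item[(ii)] For every $\A$ satisfying \eqref{ell}, inequality \eqref{harnack} holds with a constant independent of $u$ and of $E\in\E$.
\item[(iii)] The same is true for the model equation.
\end{itemize}
If {\rm(i)} holds, then weak solutions are locally bounded, and \eqref{harnack} and \eqref{holder} hold for $E\in\E$ with constants depending only on $d,p,\Lambda,\kappa,C_0,\theta$, and $[W]_\E$.
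\end{theorem}

The hypothesis of Theorem \ref{main} is stronger than A${}_p$ even for scalar weights, so it is Theorem \ref{char} that contains the result of \cite{FKS}: take $W=wI$ and let $\E$ consist of all balls. It also shows why balls have to be abandoned. If all balls are $\kappa$-adapted, then by Lebesgue's differentiation theorem $W$ is comparable to a scalar weight.

Theorem \ref{geom} rests on the identity $\frac1p+\frac1{p'}=1$. When the axes of an ellipsoid shrink by factors of at most $\lambda$, the norm $\rho_E$ grows by less than $\lambda^{1/p}$ and decays by at most $\lambda^{1/p'}$. Its shape therefore changes more slowly than the shape of $E$, and an iteration finds an ellipsoid on which the two shapes agree. There is no room to spare in this count, and the condition on cubes is not enough.

\begin{theorem}\label{cubes}
{\rm(a)} Let $d\ge3$, $x=(x',x_d)$, and $W=\diag(|x'|^{p-1}I_{d-1},|x'|^{-1})$. Then $W\in\mathrm A_p$ and $W^t\in\Aff p$ for $0<t<1$, but the model equation has a weak solution that is not locally bounded.

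{\rm(b)} Let $d=p=2$, $1<c<c'<2$, and $W=\diag(|x|_\infty^{c'},|x|_\infty^{c})$. Then $W\in\mathrm A_2$, but $\dv(W\nabla u)=0$ has a bounded weak solution near the origin that is discontinuous at the origin.
\end{theorem}

For exponents $c,c'\in(-1,1)$ the weight in (b) lies in $\Aff2$, so the threshold $1$ is exact there as well.

We turn to systems. For $d\ge3$, uniformly elliptic systems can have unbounded solutions \cite{DG} and nowhere continuous ones \cite{So,JMS}. In the plane their solutions are H\"older continuous, by a classical theorem of Morrey. For planar systems governed by a matrix A${}_2$ weight, Isralowitz and Moen \cite[Theorem 1.7]{IM} proved a H\"older estimate for $|u(x)-u(y)|$ whose constant is a maximal function of $\|W^{-1}\|$ at $x$ and $y$. They asked whether weak solutions are continuous almost everywhere. The answer is no, already for \eqref{sys}, the case they single out, and even for affine weights.

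\begin{theorem}\label{nowhere}
Let $\Omega$ be the unit disc in $\R^2$. There are a $4\times4$ weight $W\in\Aff2\subset\mathrm A_2$ and a weak solution $u\in H^{1,2}(\Omega,W)$ of \eqref{sys} that is essentially unbounded on every nonempty open subset of $\Omega$. In particular, no representative of $u$ is continuous at any point.
\end{theorem}

Several ideas come from earlier work. Normalizing by an affine map is standard in Monge--Amp\`ere theory \cite{CG}, and Armstrong and Kuusi \cite{AK} use parallelepipeds adapted to coarse-grained coefficients in homogenization. Our Poincar\'e inequality plays the part of the cutoff Sobolev inequality of Barlow and Bass \cite{BB}. Once it is available, the iteration is the classical one of De Giorgi, Moser, and Bombieri and Giusti \cite{Mo1,Mo2,BG}, run with the largest eigenvalue as the measure, as in \cite{CW}. The example in Theorem \ref{cubes}(a) is singular along a line, like those in \cite{FSS,BS}, and accumulating singularities on a dense set goes back to Sou\v cek \cite{So}.

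Section \ref{prelim} collects notation and elementary facts. Theorem \ref{geom} is proved in Section \ref{geometry}, the Poincar\'e and Sobolev inequalities in Section \ref{poincare}, and Theorems \ref{char} and \ref{main} in Section \ref{regularity}. Section \ref{irregular} contains the counterexamples.

Before starting, we record a large supply of weights to which Theorem \ref{main} applies.

\begin{proposition}\label{examples}
Let $\xi_1,\dots,\xi_N$ span $\R^d$ and let $w_1,\dots,w_N$ be scalar weights in $\Aff2$. Then $W=\sum_kw_k\,\xi_k\xi_k^T\in\Aff2$, and $[W]_{\Aff2}\le d\max_k[w_k]_{\Aff2}$. One may take $w_k=|P_k|^{a_k}$, where $P_k$ is any nonzero polynomial and $|a_k|\deg P_k\le a<1$; then $[w_k]_{\Aff2}\le C(d,a)$.
\end{proposition}

\noindent For instance, the solutions of $\sum_k\partial_k(|P_k|^{a_k}\partial_ku)=0$ are H\"older continuous with an exponent depending only on $d$ and $a$, however the zero sets of the polynomials meet.

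\section{Preliminaries}\label{prelim}

We write $V=W^{1/p}$ and $f_K=\fint_Kf$. Suprema and infima of functions are essential ones. We let $h_E(\xi)=|T_E\xi|$, the support function of $E-x_E$. Note that $\|T_E^{-1}T_F\|\le\lambda$ if and only if $F-x_F\subset\lambda(E-x_E)$. By John's theorem, every norm on $\R^d$ lies between $h_E$ and $\sqrt d\,h_E$ for some $E$.

Let $W$ be $d\times d$ and let $U$ be bounded and open. We denote by $H^{1,p}(U,W)$ and $H_0^{1,p}(U,W)$ the closures of the smooth functions, and of $C_c^\infty(U)$, in the norm $\|u\|_{L^1(U)}+\|V\nabla u\|_{L^p(U)}$. By H\"older's inequality these are subspaces of the unweighted space $W^{1,1}(U)$. The usual chain rule holds in them for Lipschitz, piecewise $C^1$ functions of $u$. A \emph{weak solution} of \eqref{eq} in $\Omega$ belongs to $H^{1,p}(U,W)$ for all $U\Subset\Omega$ and satisfies \eqref{eq} in the sense of distributions. By \eqref{ell} it may be tested against $H_0^{1,p}(U,W)$. If $W\in\mathrm A_p$, radial mollifiers converge in $L^p(W)$ \cite[Section 4]{CMR}, so the first requirement says only that $u\in W^{1,1}_{\rm loc}$ and $V\nabla u\in L^p_{\rm loc}$.

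Everything is affine invariant. If $x=x_0+Ty$ and $c>0$, define $\widetilde W$ by
$$|\widetilde W^{\frac1p}(y)\xi|=c^{-1}|V(x)T^{-T}\xi|,$$
and let $\widetilde\A(y,\xi)=c^{-p}T^{-1}\A(x,T^{-T}\xi)$. This substitution preserves \eqref{eq}, \eqref{ell}, the model equation, the numbers $[W]_{p,K}$, adaptedness, and (E1), (E2). To \emph{normalize} an adapted ellipsoid $E$ means to apply it with $x_0=x_E$, $T=T_E$, $c=c_E$. Afterwards $E=\B$ and $|\xi|\le\rho_\B(\xi)\le\kappa|\xi|$.

Writing $V(x)f(y)=V(x)V^{-1}(y)V(y)f(y)$ and using H\"older's inequality gives
\begin{equation}\label{avg}
\rho_K(f_K)\le[W]_{p,K}^{\frac1p}\left(\fint_K|Vf|^p\right)^{\frac1p}.
\end{equation}
If $S\subset K$, then the choice $f=\xi\chi_S$ gives the second inequality in
\begin{equation}\label{doubling}
\left(\frac{|S|}{|K|}\right)^{\frac1p}\rho_S\le\rho_K\le[W]_{p,K}^{\frac1p}\left(\frac{|K|}{|S|}\right)^{\frac1{p'}}\rho_S.
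\end{equation}
The first is trivial, as is
\begin{equation}\label{subset}
[W]_{p,S}\le(|K|/|S|)^p[W]_{p,K}.
\end{equation}
For $\xi\ne0$ the scalar weight $w_\xi=|V\xi|^p$ satisfies $[w_\xi]_{p,K}\le[W]_{p,K}$, because $w_\xi(x)\le\|V(x)V^{-1}(y)\|^pw_\xi(y)$. For a scalar weight, $[w]_{p,K}$ is the best constant in
\begin{equation}\label{scalaravg}
|f_K|^p\int_Kw\le C\int_K|f|^pw.
\end{equation}
For $p=2$ and an $n\times n$ weight,
\begin{equation}\label{trace}
[W]_{2,K}\le\tr\big(W_K(W^{-1})_K\big)\le n[W]_{2,K}.
\end{equation}

\begin{lemma}\label{lines}
A scalar weight $w$ is in $\Aff p$ if and only if there is $C$ such that, for every direction, the restriction of $w$ to almost every line in that direction has $\mathrm A_p(\R)$ characteristic at most $C$. Each of the two constants controls the other.
\end{lemma}

\begin{proof}
If $w\in\Aff p$, then by John's theorem and \eqref{subset}, $[w]_{p,K}\lesssim[w]_{\Aff p}$ for every convex body $K$. Apply this to cylinders $I\times B(y,r)$ in the given direction, where $I$ has rational endpoints, and let $r\to0$ using Lebesgue's differentiation theorem in $y$.

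Conversely, averaging over a parallelepiped $K$ is the composition of $d$ operators, each of which averages over the segments in $K$ parallel to one edge. By \eqref{scalaravg} and Fubini's theorem each has norm at most $C^{1/p}$ on $L^p(K,w)$, so $[w]_{p,K}\le C^d$. Now use \eqref{subset}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
Let $C=\max_k[w_k]_{\Aff2}$. Applying \eqref{scalaravg} to $\xi_k\cdot f$ and summing gives $W_Ef_E\cdot f_E\le C(Wf\cdot f)_E$. With $f=W^{-1}\eta$ this reads $(W^{-1})_EW_E(W^{-1})_E\le C(W^{-1})_E$, so the trace in \eqref{trace} is at most $Cd$.

Let $m=\deg P\ge1$ and $|b|m\le a$. On almost every line in a given direction, $|P|^b$ is a constant times the geometric mean of $m$ weights, each equal to $1$ or to $|t-z|^{bm}$ with $z\in\mathbb C$. These have $\mathrm A_2(\R)$ characteristic at most $C(a)$. H\"older's inequality and Lemma \ref{lines} finish the proof.
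\end{proof}

We will also use the elementary bound $\|M^{-1}\|\le\|M\|^{d-1}/|\det M|$, in the form
\begin{equation}\label{inverse}
\|T_E^{-1}T_F\|\le1\quad\Longrightarrow\quad\|T_F^{-1}T_E\|\le|E|/|F|.
\end{equation}

\begin{lemma}\label{dilates}
Let $\E$ be an ellipsoid cover, $[W]_\E<\infty$, $E\in\E$, and $\lambda\ge1$. Then $[W]_{p,\lambda E}\le C_\lambda$ and $\rho_{\lambda E}\approx_\lambda\rho_E$. If $F\in\E$ meets $\lambda E$ and $|F|\le|E|$, then $\|T_E^{-1}T_F\|\le C_\lambda(|F|/|E|)^\theta$.
\end{lemma}

\begin{proof}
Let $E'\in\E$ be concentric with $E$ and have volume $(\lambda C_0)^{1/\theta}|E|$. By (E2), $\lambda E\subset E'$, so the first two claims follow from \eqref{subset} and \eqref{doubling}. For the last one, write $\|T_E^{-1}T_F\|\le\|T_E^{-1}T_{E'}\|\|T_{E'}^{-1}T_F\|$ and use \eqref{inverse} and (E2).
\end{proof}

\section{Ellipsoids adapted to a matrix weight}\label{geometry}

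In this section constants depend only on $d$, $p$, and the $\Aff p$ characteristic. Suppose that $G\subset K\subset\lambda G$. The volumes may differ by a factor $\lambda^d$, so \eqref{doubling} compares the averages over $G$ and $K$ with exponents proportional to $d$. The next lemma shows that the one dimensional exponents hold instead.

\begin{lemma}\label{growth}
Let $w\in\Aff p$ be a scalar weight. There is $\epsilon\in(0,1)$ such that, for concentric ellipsoids $G\subset K\subset\lambda G$,
$$\lambda^{1-p}\,w_K\lesssim w_G\lesssim\lambda^{1-\epsilon}\,w_K.$$
\end{lemma}

\begin{proof}
Assume that the center is $0$. For $z\in K\setminus\{0\}$ let
$$g_z(t)=\fint_Gw(y+tz)\,dy,\qquad t\in\R.$$
By Lemma \ref{lines}, the weights $t\mapsto w(y+tz)$ have bounded $\mathrm A_p(\R)$ characteristic for almost every $y$. Since \eqref{scalaravg} is linear in the weight, so does $g_z$. The A${}_p$ condition and the reverse H\"older inequality on $\R$ give $\epsilon\in(0,1)$ with
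$$\lambda^{-p}\int_0^1g_z\lesssim\int_0^{1/\lambda}g_z\lesssim\lambda^{-\epsilon}\int_0^1g_z,\qquad\int_0^1g_z\approx\int_{1/2}^1g_z.$$
If $0\le t\le1/\lambda$, then $G+tz\subset2G$, so $g_z(t)\approx w_{2G}\approx w_G$ by \eqref{doubling}. Hence
\begin{equation}\label{oneline}
\lambda^{1-p}\int_{1/2}^1g_z\lesssim w_G\lesssim\lambda^{1-\epsilon}\int_{1/2}^1g_z.
\end{equation}
For $\frac12\le t\le1$ and $y\in G$, the set $y+tK$ lies in $2K$ and has comparable volume. By \eqref{doubling} again,
$$\fint_Kg_z(t)\,dz=\fint_Gw_{y+tK}\,dy\approx w_K.$$
Averaging \eqref{oneline} over $z\in K$ proves the lemma.
\end{proof}

We measure the difference in shape between two norms by
$$\dd(\rho,\rho')=\sup_{\xi,\eta\ne0}\frac{\rho(\xi)\rho'(\eta)}{\rho'(\xi)\rho(\eta)}.$$
The function $\log\dd$ is symmetric, satisfies the triangle inequality, and ignores scalar multiples. An ellipsoid $E$ is $\kappa$-adapted exactly when $\dd(h_E,\rho_E)\le\kappa$. If $\ell_1\ge\dots\ge\ell_d$ are the singular values of $T_E^{-1}T_F$, then $\dd(h_E,h_F)=\ell_1/\ell_d$ and $\ell_1\cdots\ell_d=|F|/|E|$.

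\begin{lemma}\label{contraction}
Let $W\in\Aff p$. There is $C_1\ge1$ such that, whenever two ellipsoids $E$ and $F$ intersect,
$$\dd(\rho_E,\rho_F)\le C_1\left(\frac{\max\{\ell_1,1\}}{\min\{\ell_d,1\}}\right)^{1-\frac\epsilon p}.$$
\end{lemma}

\begin{proof}
Let $L=\max\{\ell_1,1\}$ and $s=\min\{\ell_d,1\}$. Translate $E$ and $F$ so that both are centered at a point of $E\cap F$. The translates lie in $2E$ and $2F$, so by \eqref{doubling} this changes $\rho_E$ and $\rho_F$ by bounded factors. After an affine change of variables, $E=\B$ and $F$ has semi-axes $\ell_j$. Let $G$ have the same center and axes as $F$, and semi-axes $\min\{\ell_j,1\}$. Then
$$G\subset E\subset s^{-1}G,\qquad G\subset F\subset LG.$$
Applying Lemma \ref{growth} to both pairs, with the weights $w_\xi$ and $w_\eta$, we get
$$\frac{\rho_F(\xi)^p}{\rho_E(\xi)^p}\lesssim L^{p-1}s^{\epsilon-1},\qquad\frac{\rho_E(\eta)^p}{\rho_F(\eta)^p}\lesssim s^{1-p}L^{1-\epsilon}.$$
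The product of the right hand sides is $(L/s)^{p-\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Fix $x_0$ and $v$, and let $E_0$ be the ball with this center and volume. Given $E_k$, use John's theorem to choose $E_{k+1}$ with the same center and volume such that $\dd(h_{E_{k+1}},\rho_{E_k})\le\sqrt d$. Put $\delta_k=\dd(h_{E_k},h_{E_{k+1}})$. For ellipsoids of equal volume $\ell_1\ge1\ge\ell_d$, so Lemma \ref{contraction} yields
$$\delta_{k+1}\le d\,\dd(\rho_{E_k},\rho_{E_{k+1}})\le dC_1\,\delta_k^{1-\frac\epsilon p}.$$
Thus $\limsup\delta_k\le(dC_1)^{p/\epsilon}$. Since $\dd(h_{E_k},\rho_{E_k})\le\sqrt d\,\delta_k$, the ellipsoid $E_k$ is $\kappa$-adapted for large $k$, with $\kappa=2\sqrt d\,(dC_1)^{p/\epsilon}$. This is (E1).

Now let $E$ and $F$ be $\kappa$-adapted and intersect, with $|F|\le|E|$. Then $\ell_d\le(|F|/|E|)^{1/d}\le1$, and
$$\frac{\ell_1}{\ell_d}=\dd(h_E,h_F)\le\kappa^2\dd(\rho_E,\rho_F)\le\kappa^2C_1\left(\frac{\max\{\ell_1,1\}}{\ell_d}\right)^{1-\frac\epsilon p}.$$
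If $\ell_1\ge1$, this gives $\ell_1\le(\kappa^2C_1)^{p/\epsilon}\ell_d$. Otherwise it gives $\ell_1\le\kappa^2C_1\ell_d^{\epsilon/p}$. In both cases $\|T_E^{-1}T_F\|=\ell_1\lesssim(|F|/|E|)^{\epsilon/(pd)}$, which is (E2).
\end{proof}

\section{Poincar\'e and Sobolev inequalities on adapted ellipsoids}\label{poincare}

Here $\E$ is an ellipsoid cover whose members are $\kappa$-adapted to $W$, and $[W]_\E<\infty$. Constants depend on $d,p,\kappa,C_0,\theta$, and $[W]_\E$. We normalize one member of $\E$ to be $\B$ and put
$$d\nu=\|V(x)\|^p\,dx.$$
This measure dominates the energy of a cutoff function: $|V\nabla\eta|^p\,dx\le|\nabla\eta|^p\,d\nu$.

\begin{theorem}\label{PS}
Define $q>p$ by $1-\frac pq=\frac\theta2$. If $1\le a<b\le4$ and $u\in H^{1,p}(b\B,W)$, then
\begin{equation}\label{poin}
\left(\int_{a\B}|u-u_{b\B}|^q\,d\nu\right)^{\frac1q}\le C_{a,b}\left(\int_{b\B}|V\nabla u|^p\,dx\right)^{\frac1p}.
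\end{equation}
If $\varphi\in H_0^{1,p}(2\B,W)$, then
\begin{equation}\label{sob}
\left(\int_{2\B}|\varphi|^q\,d\nu\right)^{\frac1q}\lesssim\left(\int_{2\B}|V\nabla\varphi|^p\,dx\right)^{\frac1p}.
\end{equation}
\end{theorem}

\begin{proof}
By density we may assume that $u$ is smooth. Let $d\mu=|V\nabla u|^p\chi_{b\B}\,dx$ and $\|\mu\|=\mu(b\B)$. We have $\nu(K)\approx|K|\sum_j\rho_K(e_j)^p$ for any $K$. Hence \eqref{doubling} and \eqref{adapted} give
\begin{align}
\nu(K)&\lesssim[W]_{p,K}(|K|/|S|)^p\,\nu(S),&&S\subset K,\label{nudoubling}\\
\nu(F)&\approx|F|\,c_F^p\|T_F\|^p,&&F\in\E.\label{nuF}
\end{align}
In particular $\nu(\B)\approx\nu(4\B)\approx1$, by Lemma \ref{dilates}.

\emph{Step 1: one ellipsoid.} Let $F\in\E$ and $1\le\lambda\le4$, with $\lambda F\subset b\B$. Apply \eqref{avg} on $\lambda F$ to $f=\sgn((T_F\nabla u)_j)\nabla u$. With \eqref{adapted} and Lemma \ref{dilates}, this gives
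$$\fint_{\lambda F}|(T_F\nabla u)_j|\le|T_Ff_{\lambda F}|\lesssim c_F^{-1}\rho_{\lambda F}(f_{\lambda F})\lesssim c_F^{-1}\left(\frac{\mu(\lambda F)}{|F|}\right)^{\frac1p}.$$
The unweighted $L^1$ Poincar\'e inequality on a ball, transported to $\lambda F$, and \eqref{nuF} now yield
\begin{equation}\label{L1}
\fint_{\lambda F}|u-u_{\lambda F}|\lesssim\fint_{\lambda F}|T_F\nabla u|\lesssim\|T_F\|\left(\frac{\mu(\lambda F)}{\nu(F)}\right)^{\frac1p}.
\end{equation}

\emph{Step 2: a chain of ellipsoids.} Let $N=(4C_0)^{1/\theta}$. For each $k\ge0$ choose finitely many $F\in\E$ of volume $N^{-k}|\B|$ such that the sets $\frac12F$ cover the closure of $a\B$. For $x\in a\B$ let $F_k(x)$ be the first of them with $x\in\frac12F$. By (E2),
$$F_{k+1}(x)\subset x+\tfrac12T_{F_k(x)}\B\subset F_k(x),$$
and by Lemma \ref{dilates}, $\|T_{F_k(x)}\|\lesssim N^{-k\theta}$. Choose $k_0$, depending on $a$ and $b$, so that $F_k(x)\subset b\B$ for all $k\ge k_0$ and $x\in a\B$. We have $u_{F_k(x)}\to u(x)$. Telescoping, and using \eqref{L1} on $b\B$ and on each $F_k(x)$, we obtain
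\begin{equation}\label{telescope}
|u(x)-u_{b\B}|\le C_{a,b}\|\mu\|^{\frac1p}+C\sum_{k\ge k_0}N^{-k\theta}m_k(x)^{\frac1p},\qquad m_k(x)=\frac{\mu(F_k(x))}{\nu(F_k(x))}.
\end{equation}

\emph{Step 3: two bounds for $m_k$.} By \eqref{nudoubling} with $K=4\B$, we have $m_k\lesssim N^{kp}\|\mu\|$. Next fix $y$ and suppose that it lies in one of the ellipsoids $F$ chosen at level $k$. If $y\in F_k(x)$, then (E2) gives $x\in F_k(x)\subset F^*=(1+2C_0)F$. Moreover $\nu(F^*)\lesssim\nu(F_k(x))$, by \eqref{nudoubling} and Lemma \ref{dilates}. Therefore
$$\int_{a\B}m_k\,d\nu=\int\int_{a\B}\frac{\chi_{F_k(x)}(y)}{\nu(F_k(x))}\,d\nu(x)\,d\mu(y)\lesssim\|\mu\|.$$
The two bounds together give
$$\|m_k^{1/p}\|_{L^q(a\B,\nu)}\lesssim N^{k(1-\frac pq)}\|\mu\|^{\frac1p}=N^{\frac{k\theta}2}\|\mu\|^{\frac1p}.$$
Summing in \eqref{telescope} proves \eqref{poin}.

For \eqref{sob}, extend $\varphi$ by zero and apply \eqref{poin} with $a=3$, $b=4$. As $\nu(3\B\setminus2\B)\gtrsim1$ by \eqref{nudoubling}, the same inequality also bounds $|\varphi_{4\B}|$.
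\end{proof}

By \eqref{poin}, the smooth approximations of a function in $H^{1,p}(b\B,W)$ converge in $L^q(a\B,\nu)$. It follows that its product with any $\eta\in C_c^\infty(b\B)$ lies in $H_0^{1,p}(b\B,W)$. This justifies the test functions below.

\section{Harnack's inequality and H\"older continuity}\label{regularity}

\begin{proof}[Proof of Theorem \ref{char}]
Assume (i), normalize $E=\B$, and let $u$ be a weak solution in $2\B$. Put $\gamma=q/p>1$. Constants may now depend on $\Lambda$ too, and $\eta\ge0$ is a smooth cutoff function.

\emph{Step 1: local boundedness.} Testing with $\eta^p(u-k)_+$ and using \eqref{ell} and H\"older's inequality gives
$$\int\eta^p|V\nabla(u-k)_+|^p\,dx\lesssim\int(u-k)_+^p|\nabla\eta|^p\,d\nu.$$
Fix $1\le a<b<2$ and $M>0$. Let $r_j=a+2^{-j}(b-a)$, $k_j=M(1-2^{-j})$, and $Y_j=\int_{r_j\B}(u-k_j)_+^p\,d\nu$. Then $Y_0<\infty$ by \eqref{poin}. By \eqref{sob} and the inequalities of H\"older and Chebyshev,
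$$Y_{j+1}\le C_{a,b}\,2^{jp}Y_j\,\big(2^{jp}M^{-p}Y_j\big)^{1-\frac1\gamma}.$$
Hence $Y_j\to0$ if $M$ is large, and $u\le M$ in $a\B$. The same applies to $-u$, which solves an equation of the same type.

\emph{Step 2: powers of $u$.} Let $u\ge0$. Adding a constant that will tend to zero, we may assume that $\inf u>0$. For $s\ne p-1$, testing with $\eta^pu^{s-p+1}$ gives
\begin{equation}\label{cacc}
\int\eta^pu^{s-p}|V\nabla u|^p\,dx\le\left(\frac{p\Lambda}{|s-p+1|}\right)^p\int u^s|\nabla\eta|^p\,d\nu.
\end{equation}
Let $1\le a<b\le\frac32$. Applying \eqref{sob} to $\eta u^{s/p}$, we find
$$\left(\int_{a\B}u^{\gamma s}\,d\nu\right)^{\frac1\gamma}\lesssim\left(1+\frac{|s|}{|s-p+1|}\right)^p(b-a)^{-p}\int_{b\B}u^s\,d\nu.$$
If $s<0$, or if $s=(p-1)\gamma^{i+1/2}$ with $i\in\mathbb Z$, the first factor on the right is uniformly bounded along the sequence $\gamma^js$. Iteration then gives
\begin{equation}\label{moser}
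\sup_{a\B}u^s\le C(b-a)^{-m}\int_{b\B}u^s\,d\nu,
\end{equation}
with $C$ and $m$ independent of $s$. For any other $s>0$ there is an exponent of the second form in $(s/\gamma,s]$. By H\"older's inequality, \eqref{moser} holds for all $s\ne0$ after increasing $C$ and $m$.

\emph{Step 3: the logarithm.} By \eqref{cacc} with $s=0$, we have $\int_{\frac74\B}|V\nabla\log u|^p\lesssim1$. So by \eqref{poin} there is a number $c$ such that both functions $f=\pm(\log u-c)$ satisfy $\int_{\frac32\B}|f|\,d\nu\lesssim1$. Let $\Phi(a)=\max\{e,\sup_{a\B}f\}$, which is finite for $a\le\frac32$. Given $a<b$, write $\Phi=\Phi(b)$ and take $s=2\Phi^{-1}\log\Phi$. Splitting the integral according to whether $f\le\Phi/2$, we get
$$\int_{b\B}e^{sf}\,d\nu\lesssim e^{s\Phi/2}+e^{s\Phi}\Phi^{-1}=2\Phi.$$
By \eqref{moser} with the exponent $\pm s$, there is $D=C(b-a)^{-m}\ge e$ with
$$\sup_{a\B}f\le\frac\Phi2\left(1+\frac{\log D}{\log\Phi}\right).$$
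If $\Phi\ge D^2$, the right hand side is at most $\frac34\Phi$. Thus in every case
$$\Phi(a)\le\tfrac34\Phi(b)+C(b-a)^{-2m}.$$
Iterating along the radii $\frac32-\frac1{2(j+1)}$, $j\ge0$, gives $\Phi(1)\lesssim1$. So $|\log u-c|\lesssim1$ in $\B$. This proves \eqref{harnack} and (ii).

\emph{Step 4: H\"older continuity.} Applying \eqref{harnack} to $\sup_{2F}u-u$ and $u-\inf_{2F}u$ gives $\osc_Fu\le\sigma\osc_{2F}u$ for all $F\in\E$, with a fixed $\sigma\in(0,1)$. Let $N=(4C_0)^{1/\theta}$ and $x\in E$, and for $k\ge1$ let $F_k\in\E$ have center $x$ and volume $N^{-k}|E|$. By (E2), $2F_1\subset2E$ and $2F_{k+1}\subset F_k$, so $\osc_{F_k}u\le\sigma^k\osc_{2E}u$. By \eqref{inverse}, $F_k$ contains all $y$ with $|T_E^{-1}(y-x)|<N^{-k}$. Hence $u$ has a continuous representative, and \eqref{holder} holds with $\alpha=\log(1/\sigma)/\log N$.

Clearly (ii) implies (iii). Assume (iii) with constant $H\ge1$, and let $E\in\E$. By an affine change of variables, John's theorem, and a rotation, we can arrange that $E=\B$ and
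$$|D\xi|\le\rho_{2\B}(\xi)\le\sqrt d\,|D\xi|,\qquad D=\diag(t_1,\dots,t_d),\quad1=t_1\ge\dots\ge t_d=t.$$
Fix a smooth $g=g(x_d)\ge0$ that equals $0$ for $x_d\le0$ and $1$ for $x_d\ge\frac12$. Let $u$ be the unique minimizer of $\int_{2\B}|V\nabla u|^p$ in $g+H_0^{1,p}(2\B,W)$. It solves the model equation, and $u\ge0$ because $u_+$ is a competitor. Comparison with $g$ gives $\int_{2\B}|V\nabla u|^p\lesssim t^p$. By \eqref{avg} with $f=\sgn(\partial_1u)\nabla u$ and Lemma \ref{dilates},
$$\fint_{2\B}|\partial_1u|\le|Df_{2\B}|\le\rho_{2\B}(f_{2\B})\lesssim t.$$
Since $\partial_1g=0$ and $u-g\in W_0^{1,1}(2\B)$, integration along lines gives $\|u-g\|_{L^1(2\B)}\lesssim t$. Therefore $\inf_\B u\le Ct$ and $\sup_\B u\ge1-Ct$, and \eqref{harnack} forces $t\gtrsim1/H$. As $\rho_\B\approx\rho_{2\B}$, the ellipsoid $E$ is $\kappa$-adapted with $\kappa\lesssim H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
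Apply Theorem \ref{char} to the cover given by Theorem \ref{geom}. By (E2), the ellipsoids centered at $x_0$ shrink to $x_0$ as $v\to0$ and exhaust $\R^d$ as $v\to\infty$. For the last assertion, apply \eqref{harnack} to $u-\inf u$ and let $v\to\infty$.
\end{proof}

\section{Irregular solutions}\label{irregular}

\subsection{Single equations}

\begin{proof}[Proof of Theorem \ref{cubes}]
A diagonal weight satisfies the A${}_p$ condition on a family of sets as soon as its entries do.

(a) Let $r=|x'|$. The weight $r^a$ is in A${}_p$ if $-(d-1)<a<(d-1)(p-1)$. By Lemma \ref{lines} it is in $\Aff p$ if $-1<a<p-1$. This proves the claims about $W$. Choose $0<\gamma<(d-2)/p$ and $k>0$ with $(p-1)k^2=\gamma(d-2-\gamma(p-1))$, and let
$$u=r^{-\gamma}e^{kx_d}.$$
Then $u\in W^{1,1}_{\rm loc}$, and $|V\nabla u|^p=(\gamma^2+k^2)^{p/2}r^{-1}u^p$ is locally integrable. The flux $|V\nabla u|^{p-2}V^2\nabla u$ is a constant multiple of $u^{p-1}(-\gamma x'/r,\,k/r)$. For $r>0$ this field has divergence
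$$r^{-1}u^{p-1}\big[(p-1)k^2-\gamma(d-2-\gamma(p-1))\big]=0.$$
Its integral over a bounded part of the cylinder $r=\delta$ is $O(\delta^{d-2-\gamma(p-1)})$, which tends to zero. So $u$ is a weak solution in $\R^d$.

(b) Both entries of $W$ are in $\mathrm A_2(\R^2)$. Write $x=(s,y)$, $c'=c+2\delta$, and $m=c-1\in(0,1)$. In the sector $\Sigma=\{|s|<y<y_0\}$, with $y_0<1$ to be chosen,
$$\dv(W\nabla\psi)=y^cL\psi,\qquad L=y^{2\delta}\partial_s^2+\partial_y^2+cy^{-1}\partial_y.$$
Let $g\in C^{1,1}(\R)$ equal $|t|^m$ for $|t|\ge1$ and $1-\frac m2+\frac m2t^2$ for $|t|\le1$. Put $\Phi=y^{\delta m}g(s/y^{1+\delta})$. Outside the cusp $\Gamma=\{|s|\le y^{1+\delta}\}$ we have $\Phi=(|s|/y)^m$ and
$$L\Phi=m(m-1)y^{2\delta-m}|s|^{m-2}\le0.$$
In $\Gamma$ we have $0\le\Phi\le y^{\delta m}$ and $|L\Phi|\lesssim y^{\delta m-2}$. Since $Ly^{\delta m}=\delta m^2(1+\delta)y^{\delta m-2}$, the function
$$\psi=\tfrac12-\Phi+My^{\delta m}$$
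satisfies $L\psi\ge0$ in $\Sigma$ for a large constant $M\ge1$. Choose $y_0$ with $My_0^{\delta m}\le\frac14$. Then $|\psi|\le\frac34$ in $\Sigma$, $\psi<0$ where $|s|=y$, and $\psi\ge\frac12$ in $\Gamma\cap\Sigma$. Also $W\nabla\psi\cdot\nabla\psi\lesssim y^{c-2}$, so $\psi$ has finite energy.

Let $u$ minimize the energy in $Q=(-y_0,y_0)^2$ with boundary values $y/y_0$. Then $|u|\le1$ by truncation, and $u$ is odd in $y$ by uniqueness. Away from the origin $W$ is uniformly elliptic, and a cutoff at distance $\varrho$ from the origin has energy $O(\varrho^c)$. So in comparison arguments with bounded functions of finite energy the origin can be ignored. Testing with the negative part of $u$ in $\{y>0\}$ shows that $u\ge0$ there. Consequently $\varphi=(\psi-u)_+$ vanishes on $\partial\Sigma\setminus\{0\}$. Testing with it gives $\int_\Sigma W\nabla\varphi\cdot\nabla\varphi\le0$, so $u\ge\psi$ in $\Sigma$. Thus $u\ge\frac12$ in $\Gamma\cap\Sigma$, while $u\le-\frac12$ in its reflection.
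\end{proof}

\subsection{Systems in the plane}

From now on $d=p=2$, weights are $4\times4$, and $\Omega$ is the unit disc. As in \cite{IM}, the spaces $H^{1,2}(\Omega,W)$ and $H_0^{1,2}(\Omega,W)$ are completions of smooth maps in the norm $\|W^{1/2}u\|_{L^2}+\|W^{1/2}Du\|_{L^2}$. We use two facts about $W\in\mathrm A_2$. First, $H^{1,2}(\Omega,W)$ consists of all $u\in W^{1,1}_{\rm loc}$ for which this norm is finite \cite[Section 5]{IM}, \cite{CMR}. Second,
\begin{equation}\label{IMsob}
\|W^{\frac12}u\|_{L^2}\le C\|W^{\frac12}Du\|_{L^2},\qquad u\in H_0^{1,2}(\Omega,W),
\end{equation}
with $C$ depending only on the A${}_2$ characteristic \cite[Theorem 1.1]{IM}.

We begin with a weight that has one singular point. Identify $\R^4$ with $\mathbb C\otimes_\R\R^2$, and let $\zeta:\R^2\to\R^4$ be the embedding $\zeta x=1\otimes x$. Put $G_0(x)=\zeta x/|x|^2$ and
$$J_R(u)=\int_{|x|=R}\big(G_0\cdot\partial_ru-u\cdot\partial_rG_0\big)\,ds,$$
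where $\partial_r$ is the radial derivative. If $u$ is harmonic near $\{|x|\le R\}$, expansion in Fourier series gives
\begin{equation}\label{Jharm}
J_R(u)=2\pi\tr(\zeta^TDu(0)).
\end{equation}

\begin{lemma}\label{block}
There is a weight $W_*$, smooth away from $0$ and equal to $I$ for $|x|\ge1$, such that $W_*\approx\min\{1,|x|\}^{1/2}I$ and the following holds. If $1<R<R'$ and $u\in H^{1,2}(B(0,R'),W_*)$ is a weak solution of $\dv(W_*Du)=0$ that is bounded near $0$, then $J_R(u)=0$.
\end{lemma}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[0,\infty)$. Define
$$g(t)=\tfrac12\int_0^t\chi^2,\qquad a=-1+\tfrac58\chi^2+i\chi,\qquad b=e^g\left(-1-\tfrac i4\chi\right),$$
and let $\phi(t)=\exp\int_0^ta$ and $\psi=b\phi$. Regard complex numbers as vectors in $\R^2$. Both $\operatorname{Re}(b\bar a)$ and $\operatorname{Re}(b'+ab)$ equal $e^g(1-\frac78\chi^2)$, so
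$$\psi\cdot\phi'=\psi'\cdot\phi\approx e^g|\phi|^2,\qquad|\phi'|\approx|\phi|,\qquad|\psi|+|\psi'|\lesssim e^g|\phi|.$$
For $y\cdot z>0$, the symmetric matrix
$$S(y,z)=\frac{zz^T}{y\cdot z}+e^g\,\frac{y^\perp(y^\perp)^T}{|y|^2}$$
maps $y$ to $z$ and has determinant $e^g\,y\cdot z/|y|^2$. Put $P=S(\phi',\psi)$ and $Q=S(\phi,\psi')$. Comparing traces and determinants shows that $P\approx Q\approx e^gI$. Moreover $(P\phi')'=Q\phi$, and $P=Q=I$ for $t\ge0$.

Write $x=e^t\omega$, with $\omega=(\cos\vartheta,\sin\vartheta)$ and $\tau=\partial_\vartheta\omega$, and set
$$W_*=P(t)\otimes\omega\omega^T+Q(t)\otimes\tau\tau^T,\qquad G=\phi(t)\otimes\omega.$$
Then $W_*$ has the stated size and smoothness. In the conformal coordinates $(t,\vartheta)$,
$$\partial_t(W_*\partial_tG)+\partial_\vartheta(W_*\partial_\vartheta G)=\big((P\phi')'-Q\phi\big)\otimes\omega=0,$$
so $G$ solves the system away from $0$. Also $G=G_0$ for $|x|\ge1$, and $|G|+|x||DG|\lesssim|x|^{-3/8}$ for $|x|\le1$.

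The solution $u$ is smooth away from $0$. Since $W_*$ is symmetric, Green's identity gives
$$J_R(u)=\int_{|x|=r}\big(G\cdot W_*\partial_ru-u\cdot W_*\partial_rG\big)\,ds,\qquad0<r\le R.$$
If $u$ is bounded near $0$, testing with $\eta^2u$ gives $\int_{B(0,2\delta)}|x|^{1/2}|Du|^2\lesssim\delta^{1/2}$ for small $\delta$. Hence $\int_{\delta<|x|<2\delta}|Du|\lesssim\delta$. Averaging over $\delta<r<2\delta$, we obtain $|J_R(u)|\lesssim\delta^{\frac12-\frac38}\to0$.
\end{proof}

Call a weight $W$ \emph{tame} if it equals $I$ outside a compact subset of $\Omega$, is smooth and positive definite outside a finite set $Z\subset\Omega$, and is comparable to $|x-z|^{1/2}I$ near each $z\in Z$. Tame weights are in A${}_2$. Let $u_W$ be the solution of \eqref{sys} in $\zeta x+H_0^{1,2}(\Omega,W)$; it minimizes $\|W^{1/2}Du\|_{L^2}$. It is smooth in the connected set $\Omega\setminus Z$, and there $|\Delta u_W|\le C|Du_W|$ locally. By unique continuation for this differential inequality \cite{Ar}, $u_W$ is not constant on any open set.

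Suppose that $W'$ is tame and equals $W$ outside a disc $D\Subset\Omega\setminus Z$. Then $W'\le CW$, so $h=u_{W'}-u_W\in H_0^{1,2}(\Omega,W')$. The field $WDu_W$ is divergence free and lies in $L^2((W')^{-1})$, so it is orthogonal to $Dh$. Hence $\int W'Dh\cdot Dh=\int(W-W')Du_W\cdot Dh$, and
\begin{equation}\label{stability}
\|(W')^{\frac12}D(u_{W'}-u_W)\|_{L^2(\Omega)}\le\|(W')^{-\frac12}(W-W')Du_W\|_{L^2(D)}.
\end{equation}
Finally, let $\mathfrak a(W)=\sup_E\tr(W_E(W^{-1})_E)$, the supremum being over all ellipses. By \eqref{trace} this is comparable to $[W]_{\Aff2}$.

\begin{lemma}\label{insert}
There is an absolute constant $C_*$ with the following property. Given a tame weight $W$, a disc $D\subset\Omega$, and $\varepsilon>0$, there is a tame weight $W'$ such that
\begin{itemize}
\item[(a)] $u_{W'}$ is essentially unbounded on $D$;
\item[(b)] each of $W'-W$, $(W')^{-1}-W^{-1}$, $u_{W'}-u_W$, $Du_{W'}-Du_W$, and $W'Du_{W'}-WDu_W$ has norm at most $\varepsilon$ in $L^1(\Omega)$;
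\item[(c)] $\mathfrak a(W')\le\max\{C_*,(1+\varepsilon)\mathfrak a(W)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a point of $D\setminus Z$ at which $Du_W\ne0$, and take it as the origin of coordinates. Write $B_r=B(0,r)$. Choose $\ell>0$ so that $B_\ell\Subset D\setminus Z$ and $\frac12W(0)\le W\le2W(0)$ in $B_\ell$. Let $0<4r<\varrho<\ell/4$. We will fix first $\varrho$ and then $r$.

Using a cutoff function, form a convex combination $W^\varrho$ of $W$ and $W(0)$ that equals $W(0)$ in $B_\varrho$ and $W$ outside $B_{2\varrho}$. Then $\|W^\varrho-W\|_\infty=O(\varrho)$, so the right hand side of \eqref{stability} for this pair is $O(\varrho^2)$. Since $u_{W^\varrho}$ is harmonic in $B_\varrho$,
$$Du_{W^\varrho}(0)=\fint_{B_\varrho}Du_{W^\varrho}=\fint_{B_\varrho}Du_W+O(\varrho),$$
which is nonzero for small $\varrho$. The orthogonal matrices span all $4\times4$ matrices, so there is an orthogonal $O$ such that $M=OW(0)^{1/2}$ satisfies
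\begin{equation}\label{nonzero}
\tr(\zeta^TMDu_{W^\varrho}(0))\ne0.
\end{equation}
Define $W'(x)=M^TW_*(x/r)M$ in $B_\varrho$ and $W'=W^\varrho$ elsewhere. This weight is tame and equals $W$ outside $B_{2\varrho}$. With absolute constants,
\begin{equation}\label{size}
W'\approx w_r\,W(0)\ \text{ in }B_\ell,\qquad w_r(x)=\min\{1,|x|/r\}^{\frac12}.
\end{equation}

Since $\int_{B_{2\varrho}}w_r^{-1}\lesssim\varrho^2$, the right hand side of \eqref{stability} for $W,W'$ is $O(\varrho)$, uniformly in $r$. By the Cauchy--Schwarz inequality and the Poincar\'e inequality in $W^{1,1}_0(\Omega)$, all the norms in (b) are $O(\varrho)$.

For (c), it is enough to consider an ellipse $E$ that meets $B_{2\varrho}$. By Lemma \ref{lines}, $[w_r]_{\Aff2}$ is bounded by an absolute constant. So if $E\subset B_\ell$, then \eqref{size} gives $\tr(W'_E((W')^{-1})_E)\le C_*$. Otherwise the convex set $K=E\cap B_\ell$ has diameter at least $\ell/2$. If $h$ is its width in the direction orthogonal to a diameter, then $|K|\ge\ell h/4$. The integral of $w_r^{-1}$ over any chord of $B_{2\varrho}$ is $O(\varrho)$, so
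$$\int_{E\cap B_{2\varrho}}w_r^{-1}\lesssim\varrho h\lesssim\frac\varrho\ell|K|.$$
We also have $|K|\,W(0)^{\pm1}\le2\int_EW^{\pm1}$. Together with \eqref{size}, this gives the matrix inequalities
$$\int_E(W')^{\pm1}\le\left(1+C\frac\varrho\ell\right)\int_EW^{\pm1}.$$
The trace of a product of two positive matrices is monotone in each factor. We can therefore fix $\varrho$ so that \eqref{nonzero}, (b), and (c) hold for every $r<\varrho/4$.

Now let $r\to0$. By \eqref{stability} for the pair $W^\varrho,W'$, we have $u_{W'}\to u_{W^\varrho}$ in $W^{1,1}(\Omega)$. These maps are harmonic in $\{\varrho/4<|x|<\varrho\}$, so they converge in $C^1$ near the circle $|x|=\varrho/2$. By \eqref{Jharm} and \eqref{nonzero}, $J_{\varrho/2}(Mu_{W'})\ne0$ for small $r$. The map $\widetilde u(x)=Mu_{W'}(rx)$ solves $\dv(W_*D\widetilde u)=0$ in $B_{\varrho/r}$, and
$$J_{\varrho/(2r)}(\widetilde u)=rJ_{\varrho/2}(Mu_{W'})\ne0.$$
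By Lemma \ref{block}, $\widetilde u$ is not bounded near $0$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nowhere}]
Let $D_1,D_2,\dots$ list the discs in $\Omega$ with rational centers and radii. Starting from $W_0=I$, let $W_k$ be given by Lemma \ref{insert} applied to $W_{k-1}$, $D_k$, and a number $\varepsilon_k\le2^{-k}$. Write $u_k=u_{W_k}$. By (a) there is a set $S_k\subset D_k$ of positive measure on which $|u_k|>k+1$. At all later steps $j>k$ we require in addition that $\varepsilon_j\le2^{-j}|S_k|$.

By (b), $W_k\to W$ and $W_k^{-1}\to W^{-1}$ almost everywhere and in $L^1(\Omega)$, for a weight $W$ that equals $I$ outside $\Omega$. By (c), $\sup_k\mathfrak a(W_k)<\infty$, and so $W\in\Aff2$. Likewise $u_k\to u$, $Du_k\to Du$, and $W_kDu_k\to WDu$ almost everywhere and in $L^1(\Omega)$. Hence $\dv(WDu)=0$ in the sense of distributions.

By minimality, $\|W_k^{1/2}Du_k\|_{L^2}^2\lesssim\|W_k\|_{L^1(\Omega)}\lesssim1$. By \eqref{IMsob} applied to $u_k-\zeta x$, the norms $\|W_k^{1/2}u_k\|_{L^2}$ are bounded too. Fatou's lemma now shows that $u\in H^{1,2}(\Omega,W)$. Finally,
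$$\fint_{S_k}|u|\ge k+1-\frac1{|S_k|}\sum_{j>k}\varepsilon_j\ge k.$$
Every nonempty open subset of $\Omega$ contains $D_k$ for infinitely many $k$, so $u$ is essentially unbounded on it.
\end{proof}

\begin{remark}
The construction uses four components. We have not determined whether two or three suffice for \eqref{sys}. With one component the weight is scalar, and solutions are H\"older continuous by \cite{FKS}.
\end{remark}

\end{document}
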